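\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\G}{\Gamma}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}

\begin{document}

\title{Flat extensions of abstract polytopes with many facets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flat extension of an abstract $n$-polytope $\calP$ is an $(n+1)$-polytope whose facets are isomorphic to $\calP$ and in which every $(n-2)$-face lies in every facet. Cunningham constructed flat extensions with $k$ facets for certain even $k$, and a theorem of Cheng and Sgueglia extends his construction to all large even $k$. We solve the existence problem for every $\calP$, finite or infinite, and all sufficiently large $k$ of either parity. Apart from colorability, the only obstructions are a parity condition and a local connectivity condition on the copies of $\calP$ that share its $(n-2)$-skeleton. For example, a triangulated surface with graph $K_v$ has flat extensions for all large odd $k$ if and only if $v$ is odd, whereas a convex polytope of dimension at least $3$ has none with $k$ odd. We also show that Cunningham's coloring condition is sufficient for a given $k$ if and only if $K_k$ has a perfect $1$-factorization.
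\end{abstract}

\section{Introduction}

Suppose that we are handed $k$ copies of an abstract $n$-polytope $\calP$. Can we assemble them into an $(n+1)$-polytope in which all $k$ copies meet at every $(n-2)$-face? Such a polytope is a \emph{flat extension} of $\calP$. Let us write $K(\calP)$ for the set of integers $k\geq 3$ for which one exists, and $\chi(\calP)$ for the chromatic number of the facet graph of $\calP$.

Cunningham proved that $k\in K(\calP)$ implies $\chi(\calP)\leq k-1$, and that the converse holds when $k$ is even and $K_k$ has a perfect $1$-factorization \cite[Cor.~3.2, Thm.~3.14]{flat}. Kotzig's conjecture that these factorizations always exist is still open, but the matchings recently found by Cheng and Sgueglia \cite{cs} make the same construction work for every even $k$ when $\chi(\calP)\leq(1-o(1))k$. The techniques of \cite{flat} have also been adapted to hypertopes \cite{hyper}. For odd $k$, the construction is not available. Particular examples are known, and the case of polygons is settled in \cite{tight}, but the general question was left open in \cite[Sec.~5]{flat}.

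Here we determine, for every $\calP$, which large integers belong to $K(\calP)$. The facets of a flat extension are copies of $\calP$ on one common $(n-2)$-skeleton. They must cover each $(n-1)$-dimensional cell an even number of times, and they must be connected to one another around each $(n-2)$-face. Our main result is that when $\chi(\calP)$ is finite, these conditions are also sufficient, provided that we may repeat the copies. Thus, up to finitely many missing values, $K(\calP)$ is empty, or consists of the even integers, or consists of all integers, and we characterize each case. For finite $\calP$ the threshold is explicit, and a linear system over $\mathbb F_2$ decides which case occurs. We do not improve the bound of \cite{cs} for even $k$. Indeed, we will see that any better bound in terms of $\chi(\calP)$ alone is equivalent to further progress on Kotzig's conjecture.

Section~\ref{background} contains the background. In Section~\ref{flat-exts} we describe all flat extensions by systems of matchings, derive the necessary conditions, and treat $k=3$ (Corollary~\ref{three}). Section~\ref{convex} deals with convex polytopes and with the automorphism groups of Cunningham's extensions. The main result, Theorem~\ref{main}, is proved in Section~\ref{other}, and in Section~\ref{neighborly} we apply it to triangulated surfaces. We end with some problems in Section~\ref{conclusions}.

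\section{Polytopes and skeletons}
\label{background}

We work with posets, as in \cite{arp}; this is equivalent to the flag graph description used in \cite{flat} (see \cite{poly-mani}). An \emph{$n$-polytope} is a ranked poset of \emph{faces}, with a least face of rank $-1$ and a greatest face of rank $n$, whose maximal chains all have $n+2$ elements. It must satisfy two further conditions. First, exactly two faces lie strictly between any two incident faces whose ranks differ by $2$. Second, if the ranks differ by more than $2$, then the faces strictly between them form a connected graph under incidence.

The \emph{facets} of an $n$-polytope $\calP$ are its $(n-1)$-faces. Two facets are adjacent in the \emph{facet graph} if they share an $(n-2)$-face, and this graph is connected. The \emph{skeleton} $\Sigma$ of $\calP$ is the poset of faces of rank at most $n-2$. The \emph{boundary} of an $(n-1)$-face is the set of $(n-2)$-faces below it. We write $\G(\cdot)$ for automorphism groups, which act on the right.

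If two facets have the same boundary, then they form a component of the facet graph, and so $\calP$ has only two facets. In that case every $k$ works: place the vertices, edges and greatest face of a $k$-gon above all of $\Sigma$. \emph{From now on, we assume that $\calP$ has at least three facets.} Its facets are then determined by their boundaries, which we call \emph{cells}, and we identify $\calP$ with its set of cells.

\begin{definition}
A \emph{copy} of $\calP$ is a set of cells $\calP\gamma$, where $\gamma\in\G(\Sigma)$. A \emph{family} is a finite set of copies of $\calP$.
\end{definition}

An isomorphism between two polytopes with skeleton $\Sigma$ restricts to an automorphism of $\Sigma$. So the copies are exactly the polytopes with skeleton $\Sigma$ that are isomorphic to $\calP$, and $\G(\calP)$ is the stabilizer of $\calP$ in $\G(\Sigma)$. Each $(n-2)$-face belongs to exactly two cells of each copy.

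\section{Flat extensions}
\label{flat-exts}

What data do we need in order to specify a flat extension? Take copies $\calP_1,\ldots,\calP_k$, not necessarily distinct, and call them \emph{layers}. For each cell $C$ that occurs, let $V_C=\{i: C\in\calP_i\}$. A \emph{gluing} is a choice of a perfect matching $M_C$ of each $V_C$. For an $(n-2)$-face $F$, let $Z_F$ be the multigraph on $\{1,\ldots,k\}$ formed by all the matchings $M_C$ with $F\in C$. It is $2$-regular and has no loops. We say that the gluing is \emph{perfect} if every $Z_F$ is a single cycle.

\begin{proposition}
\label{gluing}
Every perfect gluing of $k$ layers defines a flat extension of $\calP$ with $k$ facets, and every such flat extension arises in this way.
\end{proposition}

\begin{proof}
Given a perfect gluing, build a poset $\calQ$ from $\Sigma$ as follows. For each edge $ij$ of each $M_C$, add an $(n-1)$-face with boundary $C$. For each $i$, add an $n$-face lying above $\Sigma$ and above the edges at $i$. Finally, add a greatest face. The faces below the $n$-face $i$ form $\calP_i$, and every proper face lies below an $n$-face. So we need only check the axioms between a face $G$ and the greatest face. If $G$ has rank $n-1$, then it lies in exactly two $n$-faces. If $G\in\Sigma$, choose an $(n-2)$-face $F\geq G$. The cycle $Z_F$ connects all the $n$-faces through faces above $G$, and every other proper face above $G$ is incident to an $n$-face. Hence $\calQ$ is a polytope, and it is a flat extension by construction.

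Conversely, all facets of a flat extension have the same skeleton. If we identify one facet with $\calP$, then the facets become copies $\calP_1,\ldots,\calP_k$. Each $(n-1)$-face with boundary $C$ lies in two facets, and each $i\in V_C$ contains exactly one such face, so these faces form a perfect matching $M_C$ of $V_C$. The proper faces above an $(n-2)$-face $F$ are the nodes and edges of $Z_F$, so $Z_F$ is connected.
\end{proof}

Two restrictions on the layers can be seen without knowing the matchings.

\begin{definition}
For a nonempty family $\calS$ and an $(n-2)$-face $F$, let $L_F(\calS)$ be the following multigraph. Its nodes are the cells of members of $\calS$ that contain $F$, and each $\calT\in\calS$ contributes one edge, joining the two cells of $\calT$ that contain $F$. A family is
\begin{enumerate}
\item \emph{linked} if it is nonempty and every $L_F(\calS)$ is connected;
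\item \emph{balanced} if every cell belongs to an even number of its members;
\item \emph{admissible} if it is linked and has a balanced subfamily of odd size.
\end{enumerate}
\end{definition}

Let $\calS$ be the set of copies used in a perfect gluing. Going around $Z_F$ traces a walk through every edge of $L_F(\calS)$, so $\calS$ is linked. Since every $|V_C|$ is even, the copies used an odd number of times form a balanced subfamily, and its size has the same parity as $k$. This proves:

\begin{corollary}
\label{necessary}
If $k\in K(\calP)$ is odd, then $\calP$ has an admissible family with at most $k$ members.
\end{corollary}

For three facets, the case asked about in \cite[Problem~1]{flat}, parity is the only issue.

\begin{corollary}
\label{three}
We have $3\in K(\calP)$ if and only if there is a copy $\calP'$ such that the symmetric difference of $\calP$ and $\calP'$ is also a copy.
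\end{corollary}

\begin{proof}
Three layers admit a gluing exactly when each cell lies in none or two of them, that is, when the third is the symmetric difference of the first two. Such a gluing is perfect, because a loopless $2$-regular multigraph on three nodes is a triangle.
\end{proof}

Perfect gluings can also be combined, by the usual operation of splicing two edge-colored graphs at a vertex.

\begin{proposition}
\label{sum}
If $k,l\in K(\calP)$, then $k+l-2\in K(\calP)$.
\end{proposition}

\begin{proof}
Take perfect gluings with $k$ and $l$ layers. By applying automorphisms of $\Sigma$, we may assume that each has a layer equal to $\calP$. Delete these two layers, and for each $C\in\calP$, match their two former partners in $M_C$ to each other. For each $F$, this opens both cycles $Z_F$ into paths and joins the paths into one cycle.
\end{proof}

\subsection{Flat extensions of convex polytopes}
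\label{convex}

The simplest gluings are the \emph{uniform} ones, in which every layer equals $\calP$. For $k\geq3$, let $H_k$ be the graph whose nodes are the perfect matchings of $K_k$, two being adjacent when their union is a Hamiltonian cycle. A uniform perfect gluing is then the same thing as a homomorphism from the facet graph to $H_k$. A perfect $1$-factorization of $K_k$ is a clique of size $k-1$ in $H_k$, and the construction of \cite{flat} uses a homomorphism into a clique.

By \cite[Prop.~2.1]{cs}, if $k$ is even and $q$ is an odd prime with $k/2\leq q<k$, then $H_k$ has a clique of size $q$. Bertrand's postulate lets us take $q$ to be the largest prime below $k$. Together with Proposition~\ref{sum}, this gives the following, whose first part is just \cite{flat} combined with \cite{cs}.

\begin{corollary}
\label{even}
Let $p$ be an odd prime with $p\geq\chi(\calP)$. Then $K(\calP)$ contains every even $k>p$. If it contains an odd number $k_0$, then it contains every odd $k\geq k_0+p-1$.
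\end{corollary}

For a convex polytope, there are no other gluings. The reason is the classical fact that it is determined by its skeleton \cite[Sec.~12.3]{grunbaum}; we include the argument in the form that we need.

\begin{theorem}
\label{convex-thm}
Let $\calP$ be a convex $n$-polytope with $n\geq3$, and let $k\geq3$. Then $k\in K(\calP)$ if and only if $k$ is even and the facet graph of $\calP$ has a homomorphism to $H_k$.
\end{theorem}

\begin{proof}
By Proposition~\ref{gluing}, it suffices to show that $\calP$ is its own only copy. Let $X$ be the union of the faces of dimension at most $n-2$. By barycentric subdivision, each $\gamma\in\G(\Sigma)$ induces a homeomorphism of $X$.

Let $G$ be a facet. Each point of $X\setminus\partial G$ is joined within that set to a vertex outside $G$. Those vertices are the ones in an open half-space, so they induce a connected subgraph of the graph of $\calP$. Thus $X\setminus\partial G$ is connected. It follows that $Y=(\partial G)\gamma$ is an $(n-2)$-sphere in the $(n-1)$-sphere $\partial\calP$, with $X\setminus Y$ connected. By the Jordan--Brouwer theorem, $\partial\calP\setminus Y$ has two components, each with boundary $Y$. One of them misses $X$, so it is the relative interior of a facet. Hence $\gamma$ sends cells of $\calP$ to cells of $\calP$.
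\end{proof}

The facet graph of a simplex is complete. So for $c\geq4$, every polytope with $\chi(\calP)\leq c$ has a flat extension with $k$ facets if and only if $H_k$ has a clique of size $c$. In particular, the hypothesis of \cite[Thm.~3.14]{flat} is necessary.

\begin{corollary}
\label{kotzig}
Let $k\geq3$. Every polytope with $\chi(\calP)\leq k-1$ has a flat extension with $k$ facets if and only if $k$ is even and $K_k$ has a perfect $1$-factorization.
\end{corollary}

\begin{proof}
For $k\geq5$, take $c=k-1$ above. For $k=4$ both statements hold. For $k=3$ both fail, since the octahedron has $\chi=2$.
\end{proof}

Nevertheless, homomorphisms that do not map into a clique let us attain the bound $\chi(\calP)\leq k-1$ for all even $k$, including those for which Kotzig's conjecture is open.

\begin{proposition}
For every even $k\geq4$ there is a finite $3$-polytope $\calP$ with $\chi(\calP)=k-1$ and $k\in K(\calP)$.
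\end{proposition}

\begin{proof}
The graph $H_k$ has $(k-1)!!$ nodes, and Lindzey \cite{lindzey} proved that its independent sets have at most $(k-3)!!$ nodes. So some component $H$ has chromatic number at least $k-1$. Embed $H$ cellularly in a closed surface. Inside each face, with boundary walk $w_1,\ldots,w_m$, draw a new cycle $w_1',\ldots,w_m'$ and join $w_i'$ to $w_{i+1}$, with indices modulo $m$. Every face is now bounded by a simple cycle, so the map is a $3$-polytope. Its graph contains $H$ and maps homomorphically to $H$ by $w_i'\mapsto w_i$. Its dual $\calP$ therefore has $k\in K(\calP)$ and $\chi(\calP)\geq k-1$. Equality follows from \cite[Cor.~3.2]{flat}.
\end{proof}

We can also read off the automorphism groups asked for in \cite[Problem~2]{flat}. Here $\calP$ need not be convex.

\begin{proposition}
If $\calQ$ is defined by a uniform perfect gluing, then
\[ \G(\calQ)\cong\{(\gamma,\pi)\in\G(\calP)\times S_k : M_C\pi=M_{C\gamma}\text{ for all }C\in\calP\}. \]
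\end{proposition}

\begin{proof}
An automorphism of $\calQ$ induces some $\gamma\in\G(\Sigma)$ and a permutation $\pi$ of the layers. The boundaries of the $(n-1)$-faces of $\calQ$ are precisely the cells of $\calP$, so $\gamma\in\G(\calP)$. An $(n-1)$-face is determined by its boundary and its two layers. Hence $(\gamma,\pi)$ determines the automorphism, and a pair arises exactly when $\pi$ carries each $M_C$ to $M_{C\gamma}$.
\end{proof}

\subsection{Flat extensions of other polytopes}
\label{other}

We now turn to the converse of Corollary~\ref{necessary}. The difficulty is that one matching $M_C$ is shared by many graphs $Z_F$, so that a change which merges two cycles in one of them may split a cycle in another. We will set aside some edges in advance that can be switched safely. This follows the standard absorption strategy of reserving a flexible structure, proceeding greedily, and then making repairs. The closest result that we know is due to Glock and Sgueglia \cite{gs}, who find a perfect matching that forms a Hamiltonian cycle with each of boundedly many edge-disjoint perfect matchings. In our problem, the matchings cover different sets of nodes, and a cycle may involve many of them.

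Let us isolate the combinatorial problem. We have finite sets of \emph{types} and \emph{colors}, and each type \emph{carries} some of the colors. We also have a collection of distinct sets of colors, called \emph{patterns}. We assume the following.
\begin{enumerate}
\item[(P1)] Every color is carried by some type and lies in some pattern.
\item[(P2)] Every type carries exactly two colors of each pattern.
\item[(P3)] For each pattern $R$, the multigraph $L_R$ on $R$ is connected, where $L_R$ has one edge for each type, joining the two colors of $R$ that it carries.
\end{enumerate}
No pattern contains another: if $R\subsetneq R'$, then a type carrying a color of $R'\setminus R$ would carry three colors of $R'$. Let $r_c$ be the number of patterns that contain the color $c$, and put $B=\sum_c r_c^3$.

\begin{lemma}
\label{matchings}
Let $V$ be a finite set of nodes, each with a type, and with more than $4B$ nodes of every type. Suppose that for each color $c$, the set $V_c$ of nodes whose type carries $c$ has even size. Then there are perfect matchings $M_c$ of the sets $V_c$ such that, for every pattern $R$, the multigraph $Z_R$ formed by the $M_c$ with $c\in R$ is a single cycle through $V$.
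\end{lemma}

\begin{proof}
We start with empty matchings and add edges. A node is \emph{unused} if it has no edges yet. A \emph{port} is a pair $(u,c)$ where $u\in V_c$ is not yet matched in $M_c$. By (P2), each component of $Z_R$ is a cycle (possibly of length $2$) or a path (possibly a single node). A path has exactly two ports with colors in $R$, which we call its \emph{ends}.

Our basic operation is an \emph{$R$-join} between two ports $(x,c)$ and $(y,c')$ with $c,c'\in R$. Using a spanning tree of $L_R$, choose a walk
\[ c=c_0,\ t_1,\ c_1,\ \ldots,\ t_m,\ c_m=c' \]
that visits every color of $R$ and uses each type at most twice. Take distinct unused nodes $w_1,\ldots,w_m$ of types $t_1,\ldots,t_m$, and add the path $x,w_1,\ldots,w_m,y$ with edge colors $c_0,\ldots,c_m$. Consecutive colors differ, so each $M_c$ is still a matching. In $Z_R$, this joins the two ports by a path. If $R'\neq R$, then some color of $R$ is not in $R'$, and so some edge of the new path is missing from $Z_{R'}$. Therefore:
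\begin{quote}
$(*)$ If $R'\neq R$, then an $R$-join creates no cycle in $Z_{R'}$, and it does not connect any two previously used nodes that were in different components of $Z_{R'}$.
\end{quote}

\emph{Step 1: reserving edges.} For each color $c$ and each pattern $R\ni c$, add $r_c$ edges to $M_c$, each on two unused nodes. Call them the \emph{$(R,c)$-hooks}, number them $1,\ldots,r_c$, and say that $R$ \emph{owns} them.

Now treat the patterns one at a time. When we reach $R$, property $(*)$ shows that $Z_R$ has no cycles and that nodes of different hooks lie in different components. Use $R$-joins to string together the paths containing the hooks owned by $R$ into one cycle, the \emph{main cycle} of $Z_R$. For every other hook whose color lies in $R$, use one $R$-join to close its path into a cycle, a \emph{private cycle} of that hook. By $(*)$, at the end of this step the only cycles in any $Z_R$ are the main and private ones, and a private cycle of one hook contains no node of another.

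We made one join for each pair consisting of a hook and a pattern containing its color, which is $B$ joins in all. So we used at most $2\sum_c r_c^2+2B\leq4B$ nodes of each type. Thus there were enough nodes, and the set $U_c$ of nodes of $V_c$ that are unmatched in $M_c$ at this point is nonempty.

\emph{Step 2: completing the matchings.} Add edges for as long as this can be done without creating a new cycle in any $Z_R$. Adding $uv$ to $M_c$ creates a cycle in $Z_R$ only if $c\in R$ and $(u,c)$ and $(v,c)$ are the two ends of one path. So a port of color $c$ has at most $r_c$ forbidden partners, and when we stop, at most $r_c+1$ ports of color $c$ remain. Their number is even. Pair them up arbitrarily, using at most $r_c$ \emph{late} edges of color $c$.

Each $Z_R$ is now $2$-regular, and each of its cycles is the main cycle, is private, or contains a late edge. For each $c$, choose nodes $u_{c,1},\ldots,u_{c,r_c}\in U_c$, with repetition allowed, that include an endpoint of every late edge of color $c$.

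\emph{Step 3: switching.} We process every hook once, in any order. Let $bb'$ be the $i$th $(R,c)$-hook, let $u=u_{c,i}$, and let $v$ be the current partner of $u$ in $M_c$. We replace the edges $uv,bb'$ of $M_c$ either by $ub,vb'$ or by $ub',vb$.

Since $u\in U_c$, the edge $uv$ was not added in Step~1. So it is not a hook, and it lies on no private cycle. Also, $bb'$ lies on no private cycle of another hook. By induction, every hook and all of its private cycles remain intact until that hook is processed.

Consider the effect of the switch on a pattern $R'\ni c$; the other patterns are unaffected. If $R'\neq R$, then $bb'$ lies on its private cycle in $Z_{R'}$ and $uv$ lies on a different cycle, so both choices merge these two cycles. In $Z_R$, if the two edges lie on different cycles, then again both choices merge them. If they lie on the same cycle, then one of the two choices leaves a single cycle on the same nodes, and we make that choice. So no component of any $Z_{R'}$ is ever split, and after this switch $u$ and $b$ lie in the same component of $Z_{R'}$ for every $R'\ni c$.

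Finally, fix $R$ and consider the component of $Z_R$ that contains the nodes of the original main cycle. For each $c\in R$ and each $i$, it contains the nodes of the $i$th $(R,c)$-hook, and hence it contains $u_{c,i}$. So it contains the nodes of every cycle from Step~2 that had a late edge. Each private cycle of $Z_R$ was merged with the component of some $u_{c,i}$ with $c\in R$, so it contains those nodes as well. Thus $Z_R$ is connected.
\end{proof}

We can now describe $K(\calP)$ for every polytope, up to finitely many values. Part (a) and the existence for large even $k$ are already known, as explained above; we include them to make the statement complete.

\begin{theorem}
\label{main}
Let $\calP$ be an $n$-polytope, finite or infinite, with at least three facets.
\begin{enumerate}
\item[(a)] If $\chi(\calP)$ is infinite, then $K(\calP)$ is empty.
\item[(b)] If $\chi(\calP)$ is finite and $\calP$ has no admissible family, then $K(\calP)$ contains all sufficiently large even integers and no odd ones.
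\item[(c)] If $\chi(\calP)$ is finite and $\calP$ has an admissible family of size $s$, then $K(\calP)$ contains every integer beyond a bound that depends only on $\chi(\calP)$ and $s$. If $\calP$ is finite, with $f$ facets that each have at most $d$ faces of rank $n-2$, then $K(\calP)$ contains every integer $k\geq5s^2fd^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is \cite[Cor.~3.2]{flat}, and part (b) follows from Corollaries~\ref{necessary} and~\ref{even}.

For (c), let $\calS$ be the admissible family, and take its members as the types. For each $\calT\in\calS$, choose a proper coloring $\mu_\calT$ of its facet graph with values in $\{1,\ldots,\chi(\calP)\}$, and put $\mu_\calT(C)=0$ for $C\notin\calT$. Give each cell $C$ that occurs in $\calS$ the color $(\mu_\calT(C))_{\calT\in\calS}$. A type carries a color when the corresponding coordinate is nonzero, so $\calT$ carries the color of $C$ exactly when $C\in\calT$. For each $(n-2)$-face $F$, the set of colors of the cells containing $F$ is a pattern.

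Two cells of the same color lie in a common member $\calT$ and have the same value of $\mu_\calT$, so they cannot share an $(n-2)$-face. Hence, if $R$ is the pattern of $F$, then $L_R$ is isomorphic to $L_F(\calS)$, and (P1)--(P3) hold. There are at most $(\chi(\calP)+1)^s$ colors, so $B$ is bounded in terms of $\chi(\calP)$ and $s$.

Let $k\geq s(4B+2)$. Choose a balanced subfamily $\calO\subseteq\calS$ with $|\calO|\equiv k\pmod2$, taking $\calO$ empty if $k$ is even. Take $4B+1$ layers equal to each member of $\calO$, and $4B+2$ layers equal to each other member of $\calS$. The total falls short of $k$ by a nonnegative even number, which we make up with layers of any one type. Since $\calO$ is balanced, every $V_c$ has even size. Apply Lemma~\ref{matchings}, and set $M_C=M_c$ whenever $C$ has color $c$. Then $Z_F=Z_R$, where $R$ is the pattern of $F$. So the gluing is perfect, and $k\in K(\calP)$ by Proposition~\ref{gluing}.

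If $\calP$ is finite, we may instead give each cell its own color. There are then at most $sf$ colors, each with $r_c\leq d$. Thus $B\leq sfd^3$ and $s(4B+2)\leq5s^2fd^3$.
\end{proof}

For finite $\calP$, the choice between (b) and (c) is a matter of linear algebra. Let $\calS(\calP)$ be the union of all linked families that contain $\calP$. It is itself linked, since each of its graphs $L_F$ is a union of connected graphs that share an edge.

\begin{corollary}
\label{dichotomy}
If $\calP$ is finite, then exactly one of the following holds.
\begin{enumerate}
\item[(a)] Some set of cells meets every member of $\calS(\calP)$ in an odd number of cells, and $K(\calP)$ contains no odd integer.
\item[(b)] There is no such set, and $K(\calP)$ contains all sufficiently large integers.
\end{enumerate}
\end{corollary}

\begin{proof}
Any admissible family can be moved by $\G(\Sigma)$ so that it contains $\calP$. So one exists if and only if $\calS(\calP)$ has a balanced subfamily of odd size. This says precisely that the system of equations $\sum_{C\in\calT}x_C=1$, for $\calT\in\calS(\calP)$, is inconsistent over $\mathbb F_2$.
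\end{proof}

In contrast to the even case, the threshold for odd $k$ cannot be bounded in terms of $\chi(\calP)$ alone.

\begin{example}
\label{late-start}
Let $s\geq3$ be odd, and label each part of $K_{s,s,s}$ by $\mathbb Z_s$. Let $A_i$ be the set of triangles $(x,y,z)$ with $x+y+z=i$. Each $A_i$ covers every edge once, and in $A_0\cup A_1$ the link of every vertex is a single cycle. So $A_0\cup A_1$ is a $3$-polytope with $\chi=2$. Let $\tau$ be the graph automorphism that adds $1$, $1$ and $-1$ to the labels in the three parts; it sends $A_i$ to $A_{i+1}$. Form $\calP$ by subdividing the edges, so that two edges receive the same number of new vertices exactly when they lie in the same orbit of $\tau$.

An automorphism of the subdivided graph preserves each of these orbits. Each orbit is a perfect matching between two parts, so the automorphism preserves the parts and is determined by the image of one original vertex. It is therefore a power of $\tau$, and the copies of $\calP$ are just the $s$ sets $A_i\cup A_{i+1}$. A nonempty balanced family must contain all of them, and using each of them once gives a perfect gluing. By Corollaries~\ref{necessary} and~\ref{even}, $K(\calP)$ consists of the even integers $k\geq4$ and the odd integers $k\geq s$.
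\end{example}

\section{Neighborly triangulations}
\label{neighborly}

Convex polytopes have only one copy. At the other extreme, let $\calP$ be a triangulation of a closed surface whose graph is $K_v$, with $v\geq4$. These exist exactly when $v\equiv0$ or $1\pmod3$ \cite{ringel}. Now $\G(\Sigma)=S_v$, and the cells are triples of vertices. Any two triples that share an edge lie in a common copy, so the family of all copies is linked. It remains to decide the parity condition.

We regard sets of triples as vectors over $\mathbb F_2$. Three disjoint pairs of vertices define an \emph{octahedron}, consisting of the eight triples that meet each pair once. For $v\geq6$, the octahedra span the Specht module $S^{(v-3,3)}$. In this case, James's kernel intersection theorem \cite[Cor.~17.18]{james} says that a set of triples is a sum of octahedra if and only if every set of at most two vertices, including the empty set, lies in an even number of its triples.

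\begin{theorem}
\label{triangulations}
Let $\calP$ be a triangulation of a closed surface with graph $K_v$, where $v\geq4$. If $v$ is even, then $K(\calP)$ contains no odd integer. If $v$ is odd, then $K(\calP)$ contains all sufficiently large integers.
\end{theorem}

\begin{proof}
In every copy, a given vertex lies in $v-1$ triangles. If $v$ is even, then the triples containing that vertex satisfy Corollary~\ref{dichotomy}(a).

Suppose that $v$ is odd, so that $v\geq7$. First we find an octahedron $O$ with $|O\cap\calP|$ odd. Fix vertices $a,a'$, and let $W$ be the set of the other $v-2$ vertices. The links of $a$ and $a'$ restrict to Hamiltonian paths on $W$ with the same two ends. Let $D$ be the symmetric difference of these paths, and write $D(x,y)\in\mathbb F_2$ for its adjacency function. All degrees in $D$ are even. It is not complete, since it has at most $2(v-3)<\binom{v-2}{2}$ edges. It is not empty, since otherwise an end of the common path would have a triangle as its link.

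The octahedron on $\{a,a'\},\{b,b'\},\{c,c'\}$ meets $\calP$ in
\[ D(b,c)+D(b',c)+D(b,c')+D(b',c') \]
triples, modulo $2$. Suppose that this is always $0$. Then for fixed $b\neq b'$, the value $D(b,c)+D(b',c)$ is the same for all $c\in W\setminus\{b,b'\}$. There are an odd number of such $c$, and the sum over all of them is $\deg b+\deg b'=0$ in $\mathbb F_2$. So $D(b,c)=D(b',c)$ for all distinct $b,b',c$. This makes $D$ empty or complete, a contradiction.

Now let $O$ be an octahedron with $|O\cap\calP|$ odd, and let $E$ be the group of order $8$ generated by the transpositions of its three pairs. This group acts regularly on $O$, and every triple outside $O$ is fixed by one of the transpositions. Hence
\[ \sum_{\gamma\in E}\calP\gamma=|O\cap\calP|\,O=O. \]
Since $S_v$ is transitive on octahedra, every octahedron is a sum of eight copies of $\calP$.

Finally, $\calP$ has $v(v-1)/3$ triangles, with $v-1$ at each vertex and two at each edge. All of these numbers are even, so $\calP$ is a sum of octahedra, and thus a sum of an even number of copies. Adding $\calP$ to this list and cancelling repetitions in pairs leaves a balanced family of odd size. So the family of all copies is admissible, and Theorem~\ref{main}(c) applies.
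\end{proof}

\begin{example}
The seven-vertex torus $\{3,6\}_{(2,1)}$ has a flat extension with $k$ facets for every large $k$. It has none with three facets, even though it is facet-bipartite. Indeed, the triangles shared by the three pairs of layers would form three disjoint Steiner triple systems on seven points, and Cayley showed that there are at most two \cite{cayley}.
\end{example}

\section{Conclusions}
\label{conclusions}

We have determined $K(\calP)$ for every polytope $\calP$, apart from finitely many values. The small values remain open. For even $k$, Corollary~\ref{kotzig} shows that a complete answer would decide Kotzig's conjecture. For odd $k$, if $\calP$ is finite and its smallest admissible family has size $s$, then the least odd member of $K(\calP)$ lies between $s$ and $5s^2fd^3+1$. Example~\ref{late-start} attains the lower bound, and we have no reason to think that the upper bound is sharp.

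\begin{problem}
Is the least odd member of $K(\calP)$, when there is one, bounded by a polynomial in $s$ and $\chi(\calP)$ alone?
\end{problem}

The proof of Lemma~\ref{matchings} makes many arbitrary choices, and so it gives no control over symmetry.

\begin{problem}
For which $\calP$ and which odd $k$ is there a flat extension with $k$ facets whose automorphism group is transitive on the facets?
\end{problem}

\end{document}
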